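\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=[rgb]{0.5,0,0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PIH}{$\mathsf{PIH}$\xspace}
\newcommand{\CSP}{$\mathsf{CSP}$\xspace}
\newcommand{\FPT}{$\mathsf{FPT}$\xspace}
\newcommand{\PCP}{$\mathsf{PCP}$\xspace}
\newcommand{\Wone}{$\mathsf{W}[1]$}
\newcommand{\mc}{$k$-$\mathsf{maxcoverage}$\xspace}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathsf{poly}}

\title{A Simple Gap Preserving Reduction from\\ $k$-Max-Coverage to 2-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Parameterized Inapproximability Hypothesis (\PIH) says that 2-\CSP, parameterized by the number of variables, is \Wone-hard to approximate within some constant factor. Karthik, Lee, and Manurangsi (IPEC 2024) showed that \PIH would follow from constant-factor \Wone-hardness of the \mc problem. They compose three reductions, passing through valued and weighted \CSP{}s, to turn a coverage instance with gap $\delta$ into a family of 2-\CSP instances with gap $\delta^2/4$.\vspace{0.15cm}

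We prove their theorem with one short construction. It outputs a single unweighted 2-\CSP instance, and its gap is $\delta/8$. The main observation is that any $k$ sets can be written as a list of $2k$ sets, with repetitions, whose coverage drops only slightly when a small fraction of the list is erased. The only external tool is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

Parameterized inapproximability asks which problems remain hard when an algorithm may both return an approximate answer and run in fixed parameter tractable (\FPT) time; see \cite{FKLM20} for a survey. In this area the role of the \PCP theorem is played by the \emph{parameterized inapproximability hypothesis} (\PIH) \cite{LRSZ20}. It states that, for some $\varepsilon>0$, it is \Wone-hard to tell satisfiable 2-\CSP instances from those in which every assignment violates an $\varepsilon$ fraction of the constraints, where the parameter is the number of variables. This gap problem is known to have no \FPT algorithm under the Exponential Time Hypothesis \cite{GLRSW24}.

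In the \mc problem we are given a set system and must choose $k$ sets whose union is as large as possible. Under \PIH, approximating it within any constant factor better than $1-\frac1e$ is \Wone-hard \cite{Fei98,CGKLL19}. For the related $k$-set cover problem, strong \Wone-hardness of approximation has been proved without \PIH \cite{KLM19,GR26,LZ26}. Karthik, Lee, and Manurangsi \cite{KLM24} showed that \PIH cannot be bypassed in this way for \mc. Their main theorem is a randomized \FPT Turing reduction from \mc with gap $\delta\le 1/2$ to 2-\CSP with gap $\delta^2/4$.

Their proof, which is the only one we know of, has three stages. The first shrinks the universe to logarithmic size. The second encodes the smaller instance as a \emph{valued} \CSP, whose constraints return real numbers. The third discretizes these numbers, enumerates all guesses for the value of every constraint, and builds a weighted 2-\CSP instance from each guess. The weights can then be removed using \cite{CST01}. This suggests the following question.

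\begin{center}
\textit{Can \mc be reduced to 2-\CSP directly,\\ with no values, guesses, or weights?}
\end{center}

We show that it can, and that the resulting reduction is also stronger.

\begin{theorem}[Informal; see Theorem~\ref{thm:formal}]\label{thm:informal}
Let $\delta\in(0,1)$, possibly depending on $k$. There is a randomized many-one \FPT reduction from \mc with gap $\delta$ to unweighted 2-\CSP with perfect completeness and gap $\delta/8$. Hence \Wone-hardness of approximating \mc within $1-\delta$ implies \Wone-hardness of approximating 2-\CSP within $1-\frac{\delta}{8}$, under randomized reductions.
\end{theorem}

Since $\delta/8\ge\delta^2/4$ for $\delta\le1/2$, this contains the main theorem of \cite{KLM24} (Theorems~1 and~5 there; we use the numbering of the arXiv version).

To explain the proof, consider the following natural attempt. Take $k$ variables that name the chosen sets. Take further variables, each of which reports short random \emph{sketches} of all $k$ sets, and allow only those reports that indicate a large union. The constraints check each reported sketch against the named set. The difficulty is that a false sketch of just one set may account for most of the reported union, so the gap is only about $1/k$. The values, guesses, and weights of \cite{KLM24} serve to make such a lie expensive.

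We instead ask for a solution in which no small group of entries is important. The variables name a list of $2k$ sets, and a report is allowed only if it still exhibits $k$ sets with a large union after any $\delta/4$ fraction of its entries is erased. Soundness is then immediate: erase the false entries. For completeness, repeat each set of a good solution in proportion to the number of new elements it covers. These multiplicities appear only in the satisfying assignment, so the reduction never has to guess them.

Several ingredients come from earlier work. Our sketch, which records whether a set meets each of several random subsets, is the one in Lemma~6 of \cite{KLM24}; estimating sizes by such random tests goes back to \cite{Sto83,GS86}. We analyze it from scratch in a few lines. The use of boundedly many variables, each responsible for a logarithmic piece of the sketch, also comes from \cite{KLM24} (Lemma~7). Labels that list the messages accepted by a referee appear in \cite{KLM19}, and the union bound that lets a few random choices serve all inputs is as in \cite{New91}. That a robust test yields a two-query test is a familiar principle for \PCP{}s \cite{BGHSV06,DH13}. Our contribution is to make the \emph{solution} robust by repetition (Lemma~\ref{lem:repeat}) and to build this robustness into the alphabet.

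\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\log$ denotes the logarithm to base $2$.

\paragraph{\mc problem.} An instance consists of a nonempty universe $\U$, a nonempty collection $\CS$ of subsets of $\U$, a parameter $k\ge1$, and an integer target $t$ with $1\le t\le|\U|$. We put $N:=|\U|+|\CS|$. In the problem with gap $\delta$, we must distinguish instances in which some $k$ sets cover at least $t$ elements from those in which any $k$ sets cover at most $(1-\delta)t$ elements. The $k$ sets need not be distinct. Throughout, $\delta\in(0,1)$ is a rational number computable from $k$.

\paragraph{2-\CSP.} An instance consists of a graph whose vertices are called variables, an alphabet $\Sigma_v$ for each variable $v$, and a constraint $C_{uv}\subseteq\Sigma_u\times\Sigma_v$ for each edge $uv$. An assignment gives each variable $v$ a label in $\Sigma_v$. It satisfies $C_{uv}$ if the pair of labels of $u$ and $v$ lies in $C_{uv}$. All our instances are unweighted and have no parallel edges.

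\paragraph{Concentration inequality.} We use the following standard bound.

\begin{theorem}[Hoeffding \cite{Hoe63}]\label{thm:hoeffding}
Let $X$ be a sum of $b$ independent Bernoulli random variables, and let $\zeta>0$. Each of the events $X\ge\E[X]+\zeta b$ and $X\le\E[X]-\zeta b$ has probability at most $\exp(-2\zeta^2b)$.
\end{theorem}

\section{Reducing $k$-MaxCoverage to 2-\CSP}

The precise form of Theorem~\ref{thm:informal} is as follows.

\begin{theorem}\label{thm:formal}
For every $\delta=\delta(k)\in(0,1)$ there is a randomized algorithm that maps a \mc instance $(\U,\CS,k,t)$ to one 2-\CSP instance $\Pi$ with the following properties. The first two always hold, and the last two hold with probability at least $1-\frac{1}{3\log N}$.
\begin{description}
\item[Running Time:] The algorithm takes time $T(k)\cdot\poly(N)$ for a computable function $T$.
\item[Size:] $\Pi$ has $O(k^2/\delta^2)$ variables, and each alphabet has size at most $N$.
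\item[Completeness:] If some $k$ sets of $\CS$ cover at least $t$ elements, then $\Pi$ is satisfiable.
\item[Soundness:] If any $k$ sets of $\CS$ cover at most $(1-\delta)t$ elements, then every assignment violates more than a $\delta/8$ fraction of the constraints of $\Pi$.
\end{description}
\end{theorem}

Theorem~5 of \cite{KLM24} is stated for a target fraction $\tau$ of the universe, and it follows by taking $t=\lceil\tau|\U|\rceil$. None of our bounds depends on $\tau$.

The proof uses one definition and two short lemmas. Call a list $(A_1,\ldots,A_{2k})$ of sets \emph{$z$-robust} if, after any $\delta k/2$ or fewer entries are erased, some $k$ or fewer of the remaining entries cover at least $z$ elements. In symbols, for every $D\subseteq[2k]$ with $|D|\le\delta k/2$ there is $I\subseteq[2k]\setminus D$ such that
\[
|I|\le k\qquad\text{and}\qquad\Bigl|\bigcup_{i\in I}A_i\Bigr|\ge z .
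\]
The first lemma says that every solution can be made robust at a small cost.

\begin{lemma}\label{lem:repeat}
If $|S_1\cup\cdots\cup S_k|\ge t$, then there is a $(1-\frac\delta2)t$-robust list of $2k$ sets, each of which is one of $S_1,\ldots,S_k$.
\end{lemma}

The second lemma says that large and small sets can be told apart from a few bits. To draw a \emph{sketch} $h$ of length $b$, choose $R_1,\ldots,R_b\subseteq\U$ by placing each element in each $R_\ell$ independently with probability $\frac1{2t}$. For $A\subseteq\U$, let
\[
h(A):=\{\ell\in[b]: A\cap R_\ell\ne\emptyset\}.
\]
Sketches preserve unions: $h(A\cup B)=h(A)\cup h(B)$.

\begin{lemma}\label{lem:sketch}
For every $b\ge1$ there is a threshold $\theta\in(0,b]$, computable in time $\poly(N,b)$ given $\delta$, such that for every $A\subseteq\U$, a random sketch $h$ of length $b$ satisfies both implications
\begin{equation}\label{eq:correct}
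|A|\ge(1-\tfrac\delta2)t\ \Longrightarrow\ |h(A)|\ge\theta,
\qquad\qquad
|A|\le(1-\delta)t\ \Longrightarrow\ |h(A)|<\theta
\end{equation}
with probability at least $1-\exp(-\delta^2b/128)$.
\end{lemma}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Set
\[
b:=\Bigl\lfloor\frac{\log N}{2k}\Bigr\rfloor,\qquad
\gamma:=\frac{\delta^2}{256k},\qquad
m:=\Bigl\lceil\frac{2k+1}{\gamma}\Bigr\rceil .
\]
We may assume that $N$ exceeds any given computable function of $k$. Indeed, smaller instances can be solved exactly by exhaustive search, after which we output one constraint that is always true or always false. So assume that $b\ge1$ and $4^{(k+2)m}N^{-\gamma}\le\frac1{3\log N}$.

\paragraph{Construction.} Draw independent sketches $h_1,\ldots,h_{2m}$ of length $b$, and let $\theta$ be given by Lemma~\ref{lem:sketch}. The instance $\Pi$ is the following.
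\begin{itemize}
\item For each $i\in[2k]$ there is a variable $x_i$, whose label is a set in $\CS$.
\item For each $j\in[2m]$ there is a variable $y_j$, whose label is a $\theta$-robust list of $2k$ subsets of $[b]$. (One such list is $([b],\ldots,[b])$.)
\item For each $i$ and $j$ there is a constraint saying that \emph{the $i$-th entry of $y_j$ equals $h_j(x_i)$.}
\end{itemize}
There are $2k+2m=O(k^2/\delta^2)$ variables and $4km$ constraints. There are $2^{2kb}\le N$ lists of $2k$ subsets of $[b]$, and each can be tested for robustness by trying the at most $16^k$ pairs $(D,I)$. This gives the claimed size and running time.

Say that a sketch is \emph{bad} for a list $(A_1,\ldots,A_{2k})\in\CS^{2k}$ if \eqref{eq:correct} fails for $A=\bigcup_{i\in I}A_i$ for some $I\subseteq[2k]$, and \emph{good} otherwise. By Lemma~\ref{lem:sketch} and the bound $b\ge\frac{\ln N}{2k}-1$, a random sketch is bad for a fixed list with probability at most
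\[
4^k\exp(-\delta^2b/128)\ \le\ 4^{k+1}N^{-\gamma}\ =:\ \rho .
\]

\paragraph{Completeness.} Fix a $(1-\frac\delta2)t$-robust list $(A_1,\ldots,A_{2k})\in\CS^{2k}$ given by Lemma~\ref{lem:repeat}. Except with probability at most $2m\rho\le4^{(k+2)m}N^{-\gamma}\le\frac1{3\log N}$, every $h_j$ is good for this list. In that case each list $(h_j(A_1),\ldots,h_j(A_{2k}))$ is $\theta$-robust, by the first implication in \eqref{eq:correct} and because $h_j$ preserves unions. Assigning this list to $y_j$, and $A_i$ to $x_i$, satisfies all constraints.

\paragraph{Soundness.} There are at most $N^{2k}$ lists in $\CS^{2k}$, and the sketches are independent. So the probability that some list has $m$ or more bad sketches among $h_1,\ldots,h_{2m}$ is at most
\[
N^{2k}\binom{2m}{m}\rho^m\ \le\ 4^{(k+2)m}N^{2k-\gamma m}\ \le\ 4^{(k+2)m}N^{-1}\ \le\ \frac1{3\log N}.
\]
Suppose that this does not happen. Consider any assignment, and let $A_i$ be the label of $x_i$. More than $m$ of the sketches are good for $(A_1,\ldots,A_{2k})$. Let $h_j$ be one of them, and let $D$ be the set of indices $i$ for which the constraint between $x_i$ and $y_j$ is violated.

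We claim that $|D|>\delta k/2$. Otherwise, since the label of $y_j$ is $\theta$-robust, there is $I\subseteq[2k]\setminus D$ with $|I|\le k$ whose entries in that label cover at least $\theta$ elements. These entries are the true sketches $h_j(A_i)$, so $|h_j(\bigcup_{i\in I}A_i)|\ge\theta$. But $|\bigcup_{i\in I}A_i|\le(1-\delta)t$ by hypothesis, contradicting the second implication in \eqref{eq:correct}.

Thus more than $m\cdot\delta k/2$ of the $4km$ constraints are violated, which is more than a $\delta/8$ fraction.
\end{proof}

\subsection{Step I: Making a Solution Robust}

\begin{proof}[Proof of Lemma~\ref{lem:repeat}]
Let $u:=|S_1\cup\cdots\cup S_k|\ge t$ and $P_i:=S_i\setminus(S_1\cup\cdots\cup S_{i-1})$. The sets $P_i$ are disjoint and their sizes sum to $u$. Write down $\lceil k|P_i|/u\rceil$ copies of each $S_i$. This uses at most $\sum_{i=1}^k(k|P_i|/u+1)=2k$ entries. Fill any remaining positions with $S_1$.

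Now erase at most $\delta k/2$ entries, and call $i\in[k]$ \emph{lost} if none of the copies written for $S_i$ remains. Counting erased entries gives
\[
\sum_{i\text{ lost}}\frac{k|P_i|}{u}\le\frac{\delta k}{2},
\qquad\text{that is,}\qquad
\sum_{i\text{ lost}}|P_i|\le\frac{\delta u}{2}.
\]
Take one remaining copy of $S_i$ for each $i$ that is not lost. These at most $k$ entries contain the corresponding sets $P_i$, so they cover at least $(1-\frac\delta2)u\ge(1-\frac\delta2)t$ elements.
\end{proof}

\subsection{Step II: Estimating a Size from a Sketch}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
The size $|h(A)|$ is a sum of $b$ independent Bernoulli variables of mean $q(|A|)$, where $q(a):=1-(1-\frac1{2t})^a$. The function $q$ is increasing, and for integers $0\le a<t$, Bernoulli's inequality gives
\[
q(a+1)-q(a)=\frac1{2t}\Bigl(1-\frac1{2t}\Bigr)^a\ge\frac1{2t}\Bigl(1-\frac a{2t}\Bigr)\ge\frac1{4t}.
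\]
The integers $a_0:=\lfloor(1-\delta)t\rfloor$ and $a_1:=\lceil(1-\frac\delta2)t\rceil$ lie in $[0,t]$ and satisfy $a_1-a_0\ge\delta t/2$. Hence $q(a_1)-q(a_0)\ge\delta/8$. Put $\theta:=b\cdot\frac{q(a_0)+q(a_1)}2$.

If $|A|\ge(1-\frac\delta2)t$, then $|A|\ge a_1$ and $\E[|h(A)|]\ge\theta+\delta b/16$. If $|A|\le(1-\delta)t$, then $|A|\le a_0$ and $\E[|h(A)|]\le\theta-\delta b/16$. In either case Theorem~\ref{thm:hoeffding} with $\zeta=\delta/16$ gives the stated bound. For other sizes of $A$, both implications in \eqref{eq:correct} are vacuous.
\end{proof}

\begin{remark}
The reduction from $k$-median in \cite{KLM24} produces \emph{multicolored} instances, where every set has one of $k$ colors and a solution takes one set of each color. Theorem~\ref{thm:formal} extends to these with alphabet size $N^2$. Give each list entry a color, let $h_j(S)$ inherit the color of $S$, and let the constraints compare colors as well. In the definition of robustness, require the entries indexed by $I$ to have distinct colors. Completeness is unchanged, since the proof of Lemma~\ref{lem:repeat} selects at most one copy of each $S_i$. In the soundness proof, the satisfied constraints force the sets $A_i$ with $i\in I$ to have distinct colors, so they extend to a feasible solution and cover at most $(1-\delta)t$ elements. The alphabets grow by a factor of at most $k^{2k}$, which we may assume is at most $N$.
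\end{remark}

\end{document}
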